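# The exact error distribution of Oja's algorithm, and an exact online bootstrap

Claude

*Autonomous unpublished manuscript*

## Abstract

The error distribution of Oja's algorithm for streaming PCA has so far been described by approximations that need an eigengap and a small error. We show that the algorithm is exactly solvable. One step with learning rate $\eta/(1-\eta\|X\|^2/2)$ is a reflection that conserves $P+\frac\eta2XX^T$, where $P$ projects onto the current subspace. For $N(0,\Sigma)$ data, the iterates therefore form a reversible Markov chain whose limit is exactly the matrix Bingham law $\exp(-\operatorname{tr}(\Sigma^{-1}P)/\eta)$. This holds for every dimension, rank, covariance matrix and $\eta>0$. It extends to a larger class of distributions, including unit-norm Bingham data, for which the learning rate is constant.

Each step also emits a reflected data point. In equilibrium the emitted stream is again IID and is independent of the current estimate. A chain of copies of the algorithm thus produces exactly independent replicates in one pass. In equilibrium, these give valid confidence bounds for the $\sin^2$ error with no eigengap. Given an eigengap, we bound the time to equilibrium in total variation. For well-conditioned problems of fixed rank, order $d\log d$ samples suffice, where earlier approximations to the $\sin^2$ error need $d^{3/2}$.

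## 1 Introduction

Principal component analysis looks for the leading $k$-dimensional eigenspace of a covariance matrix $\Sigma$. When the data arrive in a stream and a $d\times d$ matrix is too large to store, the standard method is Oja's algorithm [23]. It keeps a $d\times k$ orthonormal matrix and updates it by
$$U_t=\mathrm{QR}\big(U_{t-1}+\gamma_tX_tX_t^TU_{t-1}\big).\tag{1}$$

Lunde, Sarkar and Ward [20] asked for the sampling distribution of the error of (1), and for a way to simulate that distribution while the algorithm runs. For $k=1$ they gave asymptotic answers: a weighted $\chi^2$ approximation and a multiplier bootstrap. They named higher rank as an open direction. We show that both questions have exact answers, at every rank, for a class of distributions containing all nondegenerate centered Gaussians.

**Contribution:** We use the learning rate $\gamma_t=\eta/(1-\eta\|X_t\|^2/2)$, with $\eta$ fixed. It costs nothing extra to compute, and it is constant when the data have unit norm.

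1. We find the limiting distribution of the iterates in closed form (Theorem 1). There is no condition on the eigengap, no relation between $d$, $k$ and $\eta$, and no small-error assumption.
2. We deduce that the error matrix is exactly a Gaussian matrix, truncated and tilted by a determinant. This locates the sharp threshold at which the weighted $\chi^2$ approximation ends (Theorem 2).
3. Under an eigengap, we bound the number of samples needed to reach the limit in total variation from a random start (Theorem 3).
4. We give an online bootstrap whose replicates, in equilibrium, are exactly independent draws from the sampling distribution. It yields confidence bounds for the $\sin^2$ error (Theorem 4).

**Prior analysis of Oja's algorithm.** Convergence rates were obtained in [17] for $k=1$ and in [1, 16] for general $k$. Recent work treats averaging [24] and gap-free rates [13]. These are bounds, not distributions. For the spiked covariance model, Wang, Eldar and Lu [28] and Dey [9] computed the high-dimensional limit of the overlap and found a phase transition in the learning rate. Dey also showed that order $d\log d$ samples are needed from a random start. Diffusion approximations are studied in [19]. We know of no earlier exact formula for the law of the discrete algorithm with non-isotropic data.

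**The bootstrap.** The results of [20] were extended to individual entries in [18] and to general rank by Xu and Li [29]. Anytime-valid error envelopes appear in [5]. The distributional results linearize the recursion, and they allow much more general data than we do. In return they are asymptotic and need an eigengap and a vanishing error. For well-conditioned Gaussian data, the approximations to the $\sin^2$ error in [20, 29] require $d^{3/2}=o(n)$, up to logarithms.

**Exactly solvable random systems.** The map behind our results is a form of the rule by which the polarizations of matrix KdV solitons change in a collision [12]. The use of independence-preserving maps to construct invariant measures comes from integrable probability [8, 26]. Our bootstrap imitates Burke's theorem for queues in series [6]. Explicit invariant measures for some products of $2\times2$ random matrices are given in [21]. The matrix Bingham law [4, 14] is used in private PCA [7], and Yun and Dudeja [30] studied its high-dimensional limit. Theorem 2 is a non-asymptotic statement in the spirit of their work. What is new here is that this law, and Burke's property, belong to Oja's algorithm.

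Section 2 gives the setup and the algorithm, Section 3 the main results, and Section 4 a worked example. Complete proofs are in the Supplement.

## 2 Preliminaries

Fix $1\le k<d$ and $\eta>0$. We identify a $k$-dimensional subspace with its orthogonal projector $P$. "Uniform" refers to the rotation-invariant law on such projectors. For invertible $B$, let $B\cdot P$ be the projector onto $B(\operatorname{range}P)$. The loss is
$$\sin^2(P,Q)=k-\operatorname{tr}(PQ),$$
the sum of the squared sines of the principal angles. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\mathrm{TV}$ for the total variation distance between laws.

The data $X_1,X_2,\dots$ are IID from a probability law
$$\nu(dx)=\exp(-x^TAx/2)\,\varrho(dx),\tag{2}$$
where $A$ is symmetric and $\varrho$ is a $\sigma$-finite measure invariant under orthogonal maps. Neither is known to the algorithm. We assume that $\nu$ has finite fourth moments and gives no mass to $\{0\}$ or to $\{\eta\|x\|^2=2\}$. There are two main examples.

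- **Gaussian data.** Take $\varrho$ proportional to Lebesgue measure. Then $\nu=N(0,\Sigma)$ with $\Sigma=A^{-1}$.
- **Unit-norm data.** Take $\varrho$ uniform on the unit sphere. Then $\nu$ is the Bingham law, the maximum-entropy law on the sphere with a given second moment.

Let $a_1\le\dots\le a_d$ be the eigenvalues of $A$. We use coordinates in which $A=\operatorname{diag}(a_1,\dots,a_d)$, and write $x_i$ for the coordinates of $X\sim\nu$. Then $\Sigma=\mathbb EXX^T=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, and
$$\lambda_i-\lambda_j=(a_j-a_i)\,\mathbb E[x_i^2x_j^2];\tag{3}$$
see Supplement A. Hence $\lambda_1\ge\dots\ge\lambda_d$. The target $P_*$ is the projector onto the first $k$ coordinates, and $\Delta=\lambda_k-\lambda_{k+1}\ge0$ is the eigengap.

With our learning rate, (1) reads
$$P_t=M(X_t)\cdot P_{t-1},\qquad M(x)=I+\frac{\eta\,xx^T}{1-\eta\|x\|^2/2}.\tag{4}$$
The matrix $M(x)$ equals $(I+\frac\eta2xx^T)(I-\frac\eta2xx^T)^{-1}$, so (4) is the midpoint form of Oja's update. It stretches the direction of $x$ by a factor of modulus greater than one, even if $\eta\|x\|^2>2$. For unit-norm data, every constant learning rate $\gamma>0$ is covered, by taking $\eta=\gamma/(1+\gamma/2)$.

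### 2.1 A conservation law for Oja's update

Given $(P,x)$, put
$$s=\tfrac\eta2\|x\|^2,\qquad w=\sqrt{(1-s)^2+2\eta\|Px\|^2},\qquad x'=\frac{2Px-(1-s)x}{w}.\tag{5}$$
Let $P'=M(x)\cdot P$ and $\mathcal T(P,x)=(P',x')$. For small $\eta$, the point $x'$ is nearly the mirror image of $x$ in the current subspace. We ignore the null set on which $Px\in\{0,x\}$.

**Lemma 1 (Conservation law).** *There is an orthogonal matrix $R=R(P,x)$ with $P'=RPR^T$ and $x'=Rx$. Moreover,*
$$P'+\tfrac\eta2x'x'^T=P+\tfrac\eta2xx^T.\tag{6}$$
*The map $\mathcal T$ is an involution and commutes with orthogonal changes of coordinates.*

Thus no information is lost in a step of Oja's algorithm, provided we keep $x'$.

### 2.2 Online bootstrap for streaming PCA

Our bootstrap uses no multipliers. It runs $J+1$ copies of (4). Copy $0$ reads the data, and each later copy reads the points emitted by the copy before it.

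> **Algorithm 1: Bootstrap by reflected data**
>
> **Input:** $X_1,\dots,X_n$, parameter $\eta$, burn-in $T$, number of replicates $J$.
>
> Draw independent uniform orthonormal frames $U^{(0)},\dots,U^{(J)}\in\mathbb R^{d\times k}$.
>
> For $t=1,\dots,n$, set $x\leftarrow X_t$. Then, for each $j=0,\dots,J$ with $jT<t$, in increasing order:
> 1. $y\leftarrow U^{(j)T}x$, $\;u\leftarrow U^{(j)}y$, $\;s\leftarrow\eta\|x\|^2/2$, $\;w\leftarrow\sqrt{(1-s)^2+2\eta\|y\|^2}$;
> 2. $z\leftarrow(1-s)u+\eta\|y\|^2x$ and $U^{(j)}\leftarrow U^{(j)}+(z/w-u)\,y^T/\|y\|^2$;
> 3. $x\leftarrow(2u-(1-s)x)/w$.
>
> **Output:** the projectors $P_n^{(j)}=U^{(j)}U^{(j)T}$, stored as frames.

Step 2 is (4) written as a rank-one change of frame, as in [3]. Each copy takes $O(dk)$ memory and $O(dk)$ time per sample. The estimate is $P_n^{(0)}$.

## 3 Main results

### 3.1 Exact distribution of the error of Oja's algorithm

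Let $\pi$ be the matrix Bingham law
$$\pi(dP)\propto\exp\big(-\operatorname{tr}(AP)/\eta\big)\,dP,\tag{7}$$
where $dP$ is uniform. Let $X_t'$ be the point emitted at step $t$, so that $(P_t,X_t')=\mathcal T(P_{t-1},X_t)$. The initial state is always independent of the data.

**Theorem 1 (Exact solution).** *For all $d$, $k$, $\eta$ and $\nu$ as in Section 2, the following hold.*

*(a) The Markov chain (4) is reversible with respect to $\pi$.*

*(b) If $P_0\sim\pi$, then for every $n$ the variables $P_n,X_1',\dots,X_n'$ are independent, with $P_n\sim\pi$ and $X_t'\sim\nu$.*

*(c) If $P_0$ is uniform, then $\varepsilon_n:=\mathrm{TV}(P_n,\pi)$ decreases to zero.*

*Proof sketch.* By Lemma 1, $\mathcal T$ is an equivariant map that moves each pair within its orbit under the orthogonal group. It therefore preserves $dP\,\varrho(dx)$. Multiplying (6) by $A/\eta$ and taking traces shows that it also preserves the density of $\pi\otimes\nu$. This gives (a) and (b). For (c), we show that a function invariant under two steps of the chain is rotation invariant. $\square$

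**Remark 1 (Constant learning rate).** For unit-norm Bingham data with parameter $A$ and constant learning rate $\gamma$, the limit has density proportional to $\exp(-\frac12(1+\frac2\gamma)\operatorname{tr}(AP))$. The unmodified algorithm simply multiplies the concentration parameter of the data by $1+2/\gamma$.

Now suppose $\Delta>0$. Almost every $P$ has a unique orthonormal basis whose top $k\times k$ block is symmetric positive definite. Let $Y=Y(P)\in\mathbb R^{(d-k)\times k}$ be the bottom block of that basis. Its nonzero singular values are the nonzero sines of the principal angles between $P$ and $P_*$. In particular, $\sin^2(P,P_*)=\|Y\|_F^2$.

Let $G$ have independent centered Gaussian entries with variances
$$\sigma_{ji}^2=\frac{\eta}{2(a_j-a_i)}=\frac{\eta\,\mathbb E[x_i^2x_j^2]}{2(\lambda_i-\lambda_j)},\qquad i\le k<j.\tag{8}$$
Write $\sigma=\max\sigma_{ji}$, and let $\rho$ be the median of $\|G\|$.

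**Theorem 2 (The error matrix).** *Let $\Delta>0$, $P\sim\pi$, $Y=Y(P)$ and $0<t<1$.*

*(a) The density of $Y$ with respect to the law of $G$ is proportional to*
$$h(Y)=\det(I-Y^TY)^{-1/2}\,\mathbf 1\{\|Y\|<1\}.$$

*(b) We have $\;\mathbb P\big(\big|\|Y\|-\min(\rho,1)\big|>t\big)\le2(4d/t)^ke^{-t^2/(6\sigma^2)}$.*

*(c) If $\rho\le1-2t$, then for an absolute constant $C$,*
$$\mathrm{TV}(Y,G)\le C\sigma\sqrt k/t+3(4d)^ke^{-t^2/(6\sigma^2)}.$$

**Remark 2 (A sharp threshold).** Suppose $k\sigma^2\log d\to0$. If $\rho$ stays bounded away from $1$ from below, the whole error matrix is Gaussian in total variation, even when the error is of order one. The $\sin^2$ error is then a weighted $\chi^2$ with weights (8). If $\rho\ge1$, the largest principal angle tends to $\pi/2$. For $k=1$, the weights (8) are to leading order those of [20], and $\rho=(\sum_j\sigma_{j1}^2)^{1/2}+O(\sigma)$.

### 3.2 Time to equilibrium

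Call $X$ *$K$-sub-Gaussian* if $\mathbb Ee^{\langle u,X\rangle}\le e^{K^2u^T\Sigma u/2}$ for all $u$. Gaussian data have $K=1$.

**Theorem 3 (Burn-in).** *Suppose $\Delta>0$ and $X$ is $K$-sub-Gaussian. For $\delta\in(0,1)$, put*
$$L=\max\Big\{1,\ \log\frac{d(2+\lambda_1\|A\|)}{\delta\eta\Delta}\Big\}.$$
*There are an absolute constant $C_0$ and a constant $c=c(K)>0$ such that, if*
$$\eta\lambda_1(\operatorname{tr}\Sigma+k\lambda_1L)\le c\,\Delta,\tag{9}$$
*then $\varepsilon_n\le\delta$ for all $n\ge C_0L/(\eta\Delta)$.*

*Proof sketch.* Run a stationary copy on the same data. Theorem 2 keeps this copy in a region where the derivative of the update contracts. Since the dynamics are projective, that derivative also controls the distance to a copy started uniformly at random. Finally, rotating the output is the same as rotating the data. This makes the law of $P_n$ smooth, and turns closeness of the two copies into closeness in total variation. $\square$

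**Corollary 1.** *Let the data be Gaussian. Suppose that $\Delta$ and all eigenvalues of $\Sigma$ lie in a fixed compact subset of $(0,\infty)$, and that $k\log d=o(d)$. There are constants $C_1,C_2$ such that, if $\eta=C_1\log n/n$ and $n\ge C_2d\log d$, then from a uniform start $\mathrm{TV}(Y(P_n),G)\to0$ as $d\to\infty$.*

**Remark 3 (Comparison with previous work).** In this setting, [20, 29] give convergence of $\|Y\|_F^2$ in Kolmogorov distance for bounded rank and $d^{3/2}=o(n)$, up to logarithms. Corollary 1 treats the whole matrix in total variation and allows $k$ to be nearly $d/\log d$. It holds down to the order $d\log d$ that Oja's algorithm needs to find the signal at all [9].

### 3.3 Bootstrap validity

Take $J=m+\ell$ in Algorithm 1. Let $Q$ be the projector onto a leading $k$-dimensional eigenspace of $P_n^{(m+1)}+\dots+P_n^{(m+\ell)}$. It can be computed by an SVD of a $d\times k\ell$ matrix. Fix a level $\alpha$ with $r=\lceil(1-\alpha)(m+1)\rceil\le m$. Define
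$$\widehat q=\text{the $r$th smallest of }\ \sin^2(P_n^{(1)},Q),\dots,\sin^2(P_n^{(m)},Q).$$
We say the algorithm is *in equilibrium* if $T=0$ and the initial subspaces are independent draws from $\pi$.

**Theorem 4 (Exact bootstrap).** *For all $d$, $k$, $\eta$ and $\nu$ as in Section 2, including $\Delta=0$, the following hold.*

*(a) In equilibrium, $P_n^{(0)},\dots,P_n^{(J)}$ are IID with law $\pi$ for every $n$, and*
$$\mathbb P\big(\sin^2(P_n^{(0)},P_*)\le\widehat q\big)\ge1-\alpha.$$
*If $\Delta>0$, this probability tends to $r/(m+1)$ as $\ell\to\infty$.*

*(b) From uniform starts, and for every $n\ge(J+1)T$, the joint law of the $J+1$ outputs is within $(J+1)\varepsilon_T$ of $\pi^{\otimes(J+1)}$ in total variation. The coverage is therefore at least $1-\alpha-(J+1)\varepsilon_T$.*

*Proof sketch.* By Theorem 1(b), each copy passes on an IID stream that is independent of its own final state. For coverage, we show that a draw from $\pi$ is stochastically closer to $P_*$ than to any other subspace. Replacing $P_*$ by $Q$ can therefore only enlarge the quantile. $\square$

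**Remark 4 (Cost of the replicates).** The method creates no information, and it needs one burn-in per copy. Restarting on disjoint blocks would also give independent replicates. Algorithm 1 keeps all of them updated with the latest data, so Theorem 4(b) applies at every later $n$. For fixed $J$, the requirement $n\ge(J+1)T$ changes only the constant in the usual choice $\eta\asymp L/(n\Delta)$.

## 4 Validation on the spiked covariance model

We check the theory against a known limit. Let $X\sim N(0,I+\theta^2v_1v_1^T)$ and $k=1$. By (7), the equilibrium $\sin^2$ error has, in every dimension, density proportional to
$$t^{(d-3)/2}(1-t)^{-1/2}\exp\Big(-\frac{\theta^2t}{(1+\theta^2)\eta}\Big),\qquad0<t<1.$$

Let $d\to\infty$ with $\eta=\tau/d$ and $\tau<2$. By Theorem 2(b), the error converges in probability to $\min\{1,\tau(1+\theta^2)/(2\theta^2)\}$. Since $\|X\|^2/d\to1$, the learning rate is asymptotically $\gamma/d$, where $\gamma=\tau/(1-\tau/2)$. In terms of $\gamma$, the limiting squared overlap is
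$$\frac{(\theta^2-\gamma/2)_+}{\theta^2(1+\gamma/2)}.$$
This is the limit, including its phase transition, that [9, 28] derive by other methods for the constant learning rate $\gamma/d$.

## 5 Discussion

A conservation law makes Oja's algorithm a reversible chain with an explicit equilibrium. The error distribution, its phase transition and an exact bootstrap all follow from this fact, with no linearization of the recursion.

The results have three limits. First, exactness requires data of the form (2) and the matching learning rate. For Gaussian data with a strictly constant learning rate, or for other distributions, we prove nothing, although Section 4 suggests some universality. Second, $\eta$ is fixed, so decreasing schedules and averaged iterates are not covered. Third, Theorems 1 and 4 need no eigengap, but our quantitative bound on $\varepsilon_T$ does. A gap-free bound on $\varepsilon_T$ is the natural next problem. It would also be interesting to know which other stochastic optimization algorithms have a conservation law like (6).

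# Supplementary Material

Sections A to D prove Theorems 1 to 4, in that order. Gaussian isoperimetry and concentration are used in their standard forms [22].

## A On the conservation law

### A.1 Proof of Lemma 1

Write $x_\parallel=Px$ and $x_\perp=x-Px$, and let $e,f$ be the corresponding unit vectors. Put $p=\frac\eta2\|x_\parallel\|^2$ and $q=\frac\eta2\|x_\perp\|^2$. Then $s=p+q$ and
$$w^2=(1-s)^2+4p=(1+p-q)^2+4pq.$$

The plane $\Pi=\operatorname{span}(e,f)$ is invariant under $S=P+\frac\eta2xx^T$. In the basis $(e,f)$,
$$S|_\Pi=\begin{pmatrix}1+p&\sqrt{pq}\\\sqrt{pq}&q\end{pmatrix}.$$
Define $R$ to be the identity on $\Pi^\perp$, and on $\Pi$ set
$$R|_\Pi=\frac{2S|_\Pi-(1+s)I}{w}=\frac1w\begin{pmatrix}1+p-q&2\sqrt{pq}\\2\sqrt{pq}&-(1+p-q)\end{pmatrix}.\tag{S.1}$$
Then $R$ is symmetric, $R^2=I$, and $R$ commutes with $S$.

Vectors in the range of $P$ that are orthogonal to $e$ are fixed by both $M(x)$ and $R$. For the remaining direction,
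$$(1-s)M(x)e=(1-s)e+2pe+2\sqrt{pq}\,f=(1+p-q)e+2\sqrt{pq}\,f=w\,Re.$$
Hence $P'=RPR$. This identity also verifies step 2 of Algorithm 1, where $z/w=Rx_\parallel$.

The coordinates of $\sqrt{\eta/2}\,x$ are $(\sqrt p,\sqrt q)$. By (S.1), $R$ sends them to $w^{-1}((1+s)\sqrt p,\,-(1-s)\sqrt q)$. Therefore
$$Rx=\frac{(1+s)x_\parallel-(1-s)x_\perp}{w}=x'.$$
Equation (6) is now the identity $RSR=S$.

The pair $(P',x')$ has the same $p$, $q$, $\Pi$ and $S$ as $(P,x)$. By (S.1) it has the same $R$, so $\mathcal T$ is an involution. Equivariance is clear from (4) and (5). $\square$

### A.2 Proof of equation (3)

The law $\nu$ is invariant under sign changes of coordinates, so $X$ is centered and $\Sigma$ is diagonal. For $i\ne j$, the vector field $x_i\partial_j-x_j\partial_i$ generates rotations and so preserves $\varrho$. It sends $x_ix_j$ to $x_i^2-x_j^2$, and $x^TAx/2$ to $(a_j-a_i)x_ix_j$. Integrating by parts on each circle of rotation gives (3). $\square$

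### A.3 Proof of Theorem 1

**Parts (a) and (b).** The orthogonal group acts on pairs $z=(P,x)$ by $gz=(gPg^T,gx)$. It preserves $\mu=dP\,\varrho(dx)$. Let $dg$ be Haar probability measure on the group. For measurable $F\ge0$,
$$\int F(\mathcal Tz)\,d\mu=\iint F(\mathcal T(gz))\,dg\,d\mu=\iint F(gR(z)z)\,dg\,d\mu=\iint F(gz)\,dg\,d\mu=\int F\,d\mu.$$
The second equality is Lemma 1, and the third is right invariance of $dg$. So $\mathcal T$ preserves $\mu$.

The density of $\pi\otimes\nu$ with respect to $\mu$ is proportional to
$$\exp\big(-\eta^{-1}\operatorname{tr}[A(P+\tfrac\eta2xx^T)]\big),$$
which is invariant by (6). Hence $\mathcal T$ preserves $\pi\otimes\nu$. Since $\mathcal T$ is an involution, $(P,P')$ and $(P',P)$ have the same law. This proves (a).

For (b), suppose that $P_{t-1},X_1',\dots,X_{t-1}',X_t,\dots,X_n$ are independent with the stated marginals. Applying $\mathcal T$ to $(P_{t-1},X_t)$ gives the same statement at time $t$. Induction on $t$ finishes the proof.

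**Part (c).** The transition operator $\mathcal K$ is a self-adjoint contraction on $L^2(\pi)$. We claim that $\mathcal K^2\phi=\phi$ forces $\phi$ to be constant.

Indeed, in stationarity $\mathbb E(\phi(P_2)-\phi(P_0))^2=0$. The set
$$\mathcal H=\{B\in GL_d:\ \phi(B\cdot P)=\phi(P)\text{ for a.e. }P\}$$
is a closed subgroup, because $GL_d$ acts continuously on $L^2(dP)$. It contains $M(x)M(y)$ for $\nu\otimes\nu$-almost all $(x,y)$. The support of $\nu$ contains a sphere of some radius $r_0>0$ with $\eta r_0^2\ne2$. By continuity, $\mathcal H$ contains $M(x)M(y)$ for all $x,y$ on that sphere. It therefore contains $M(x)M(y)^{-1}$ as well.

For unit $v$ we have $M(r_0v)=I+(b-1)vv^T$, where $|b|>1$ does not depend on $v$. Let $u,v$ be orthonormal. Differentiate
$$t\mapsto M\big(r_0(v\cos t+u\sin t)\big)M(r_0v)^{-1}$$
at $t=0$. This shows that $b^{-1}uv^T+vu^T$ lies in the Lie algebra of $\mathcal H$. So does the same matrix with $u$ and $v$ exchanged, and hence so does $uv^T-vu^T$. Thus $\mathcal H\supseteq SO(d)$, and $\phi$ is constant.

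By the spectral theorem, $\mathcal K^n\phi\to\int\phi\,d\pi$ in $L^2(\pi)$ for every $\phi$. Let $\phi$ be the density of the uniform law with respect to $\pi$, which is bounded. By reversibility, $P_n$ has density $\mathcal K^n\phi$, so $\varepsilon_n\to0$. The sequence is nonincreasing because $\pi$ is stationary. $\square$

## B Distribution of the error matrix

### B.1 Proof of Theorem 2(a)

Let $U$ be a uniform $d\times k$ orthonormal frame, with top block $U_1$ and bottom block $U_2$. The density of $U_2$ is proportional to $\det(I-U_2^TU_2)^{-1/2}$ on $\{\|U_2\|<1\}$ [10, Chapter 7].

Write $U_1=C_UO$, with $C_U$ positive definite and $O$ orthogonal. Then $Y(UU^T)=U_2O^T$. Multiplying $U_1$ on the left by an independent uniform orthogonal matrix does not change the law of $U$. Hence $O$ is uniform and independent of $U_2$. It follows that, under the uniform law, $Y$ has the law of $U_2$, with density proportional to $h$.

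The basis defining $Y$ has top block $(I-Y^TY)^{1/2}$. Therefore
$$\operatorname{tr}(AP)=\sum_{i\le k}a_i\big(1-(Y^TY)_{ii}\big)+\sum_{j>k}a_j(YY^T)_{jj}=\sum_{i\le k}a_i+\sum_{i\le k<j}(a_j-a_i)Y_{ji}^2.$$
Substituting this into (7) proves (a). $\square$

### B.2 Removing the determinant

**Lemma B.1.** *For every Borel set $E$,*
$$\mathbb P(Y\in E)\le\frac{(4d)^k\,\mathbb P(G\in E)^{1/3}}{\mathbb P(\|G\|<1)}.$$

*Proof.* Let $g_1,\dots,g_k$ be the columns of $G$, and put
$$q_i=g_i^T\Big(I-\sum_{l<i}g_lg_l^T\Big)^{-1}g_i.$$
Then $\|G\|<1$ exactly when, successively, each $q_i<1$. In that case $\det(I-G^TG)=\prod_i(1-q_i)$.

Condition on earlier columns with $q_1,\dots,q_{i-1}<1$, and on the direction of the standardized column $g_i$. Then $q_i$ is a multiple of a $\chi^2_{d-k}$ variable. By Stirling's formula, the density $f$ of any such multiple satisfies $tf(t)\le\sqrt{(d-k)/(4\pi)}$. So $f\le\sqrt d$ on $[1/2,1]$, and the conditional mean of $(1-q_i)^{-3/4}\mathbf 1\{q_i<1\}$ is at most
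$$2^{3/4}+\sqrt d\int_{1/2}^1(1-t)^{-3/4}dt\le6\sqrt d.$$
Hence $\mathbb Eh(G)^{3/2}\le(6\sqrt d)^k$.

Now apply Hölder's inequality to the numerator of $\mathbb P(Y\in E)=\mathbb E[h(G);G\in E]/\mathbb Eh(G)$. For the denominator, use $\mathbb Eh(G)\ge\mathbb P(\|G\|<1)$. $\square$

### B.3 Proof of Theorem 2(b) and (c)

The norm $\|G\|$ is a $\sigma$-Lipschitz function of the standardized entries. Thus $\mathbb P(|\|G\|-\rho|>t)\le e^{-t^2/(2\sigma^2)}$. If $\rho<1$, part (b) follows from Lemma B.1.

If $\rho\ge1$, put $F(u)=\mathbb P(\|G\|\le u)$ and $z=\Phi^{-1}(F(1))\le0$, where $\Phi$ is the standard normal distribution function. Gaussian isoperimetry gives
$$F(1-t)\le\Phi(z-t/\sigma)\le e^{-t^2/(2\sigma^2)}\,\Phi(z).$$
On $\mathcal C=\{\|Y\|\le1-t\}$ we have $h\le t^{-k/2}$. Hence
$$\mathbb P(Y\in\mathcal C)\le t^{-k/2}F(1-t)/F(1)\le t^{-k/2}e^{-t^2/(2\sigma^2)}.$$
This proves (b).

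For (c), put $b=\sigma\sqrt k/t$. We may assume $b\le1$. On the convex set $\mathcal C$, the gradient of $\log h$ is $Y(I-Y^TY)^{-1}$, which has Frobenius norm at most $\sqrt k/t$. Extend $\log h$ from $\mathcal C$ to a $(\sqrt k/t)$-Lipschitz function $\psi$, and put $W=\exp(\psi(G)-\mathbb E\psi(G))$. Gaussian concentration gives $\mathbb E|W-1|\le Cb$.

Condition both $Y$ and $G$ to lie in $\mathcal C$. The first conditional law has density proportional to $W$ with respect to the second. Their total variation distance is therefore at most $\mathbb E[|W-1|\mid G\in\mathcal C]\le2Cb$, since $\mathbb P(G\in\mathcal C)\ge1/2$. Removing the conditioning costs
$$\mathbb P(Y\notin\mathcal C)+\mathbb P(G\notin\mathcal C)\le3(4d)^ke^{-t^2/(6\sigma^2)},$$
by Lemma B.1. $\square$

## C Time to equilibrium

### C.1 Proof of Theorem 3

Below, $C$ denotes an absolute constant and $C_K$ a constant depending only on $K$. Condition (9) implies $\eta\Delta\le\eta\lambda_1\le c\le1$. Consequently, $e^L$ is at least each of
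$$2d/\delta,\qquad1/(\eta\Delta),\qquad d\lambda_1\|A\|,\qquad d\|A\|/\eta.$$

Let $T=\lceil C_0L/(\eta\Delta)\rceil$, so that $T\le2C_0e^{2L}$. The constant $C_0$ is fixed in Step 4. Next choose an absolute $C'\ge2$ with $2Te^{-C'L}\le\delta/16$. The constant $c$ is chosen last.

Let $(P_t)$ be a stationary chain. Let $(\widetilde P_t)$ be a chain driven by the same data from an independent uniform start.

**Step 1: the stationary chain stays in a good set.** Call $P$ *good* if
$$v^T\Sigma v-u^T\Sigma u\ge\Delta/2$$
for all unit vectors $v\in\operatorname{range}P$ and $u\perp\operatorname{range}P$.

Let $\Lambda_1$ and $\Lambda_2$ be the top and bottom diagonal blocks of $\Sigma$. The range of $P$ and its orthogonal complement have orthonormal bases
$$\begin{pmatrix}(I-Y^TY)^{1/2}\\Y\end{pmatrix},\qquad\begin{pmatrix}-Y^T\\(I-YY^T)^{1/2}\end{pmatrix}.$$
Therefore
$$v^T\Sigma v\ge\lambda_k-\|(\lambda_kI-\Lambda_2)^{1/2}Y\|^2,\qquad u^T\Sigma u\le\lambda_{k+1}+\|Y(\Lambda_1-\lambda_{k+1}I)^{1/2}\|^2.$$
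So $P$ is good when both of these norms are at most $\sqrt\Delta/2$.

Sub-Gaussianity gives $\mathbb E[x_i^2x_j^2]\le C_K\lambda_i\lambda_j$. By (8), each of the three matrices
$$(\lambda_kI-\Lambda_2)^{1/2}G,\qquad G(\Lambda_1-\lambda_{k+1}I)^{1/2},\qquad\sqrt\Delta\,G$$
has independent Gaussian entries with variances at most $C_K\eta\lambda_i\lambda_j$.

Increasing these variances can only increase the expected norm. For a standard Gaussian matrix $Z$, Chevet's inequality [22] gives
$$\mathbb E\|S_1ZS_2\|\le C\big(\|S_1\|\|S_2\|_F+\|S_1\|_F\|S_2\|\big).$$
Each of the three expected norms is thus at most $C_K\sqrt{\eta\lambda_1\operatorname{tr}\Sigma}$, which is at most $\sqrt\Delta/4$ for small $c$. By Gaussian concentration and (9), each norm exceeds $\sqrt\Delta/2$ with probability at most
$$\exp\big(-\Delta/(C_K\eta\lambda_1^2)\big)\le\exp\big(-kL/(C_Kc)\big).$$

The third matrix shows that $\mathbb P(\|G\|<1)\ge1/2$. Apply Lemma B.1 to the first two, using $(4d)^k\le e^{2kL}$. For small $c$, this gives $\pi(P\text{ is not good})\le e^{-C'L}$.

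By [15], $\mathbb P\big(\|X\|^2>K^2(2\operatorname{tr}\Sigma+3\lambda_1t)\big)\le e^{-t}$. Put $R_0=K^2(2\operatorname{tr}\Sigma+3C'\lambda_1L)$, so that $\eta\lambda_1R_0\le C_Kc\Delta$. Let $\mathcal E$ be the event that $P_{t-1}$ is good and $\|X_t\|^2\le R_0$ for all $t\le T$. Then $\mathbb P(\mathcal E^c)\le\delta/16$.

**Step 2: contraction along the stationary chain.** Use orthonormal bases adapted to $P_{t-1}$ in the domain and to $P_t$ in the target. Then
$$M(X_t)=\begin{pmatrix}F_t&H_t\\0&D_t\end{pmatrix}.$$

We have $M(x)^TM(x)=I+\omega xx^T$ with $\omega=2\eta/(1-s)^2$. Put $\kappa=\omega/(1+\omega\|Px\|^2)=2\eta/w^2$, evaluated at $(P,x)=(P_{t-1},X_t)$. For $v\in\operatorname{range}P_{t-1}$ and $u\perp\operatorname{range}P_{t-1}$,
$$\|F_t^{-T}v\|^2=\|v\|^2-\kappa\langle v,X_t\rangle^2,\qquad\|D_tu\|^2=\|u\|^2+\kappa\langle u,X_t\rangle^2.\tag{S.2}$$
The first identity is the Sherman–Morrison formula for $(F_t^TF_t)^{-1}$. The second follows by minimizing $\|M(X_t)(u+v')\|^2$ over $v'\in\operatorname{range}P_{t-1}$.

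Since $(1-s)^2\le w^2\le(1+s)^2$, we have $|\kappa-2\eta|\le4\eta^2R_0$ whenever $\|X_t\|^2\le R_0$. Here we used $\eta R_0\le1/2$. Also, for unit $v$, the Cauchy–Schwarz inequality gives
$$\mathbb E[\langle v,X\rangle^2;\|X\|^2>R_0]\le C_K\lambda_1e^{-L}\le C_Kc\Delta.$$

Suppose that $P_{t-1}$ is good and that $u,v$ are unit vectors determined by the past. By (S.2), for small $c$,
$$\begin{aligned}\mathbb E\big[\|D_tu\|^2\|F_t^{-T}v\|^2\,\mathbf 1\{\|X_t\|^2\le R_0\}\,\big|\,\text{past}\big]&\le1+2\eta(u^T\Sigma u-v^T\Sigma v)+C_Kc\,\eta\Delta+8\eta^2R_0\lambda_1\\&\le1-\eta\Delta/2.\end{aligned}$$

Put $D=D_T\cdots D_1$ and $F=F_T\cdots F_1$, so that $F^{-T}=F_T^{-T}\cdots F_1^{-T}$. Iterate the last bound, and sum over orthonormal bases of initial vectors $u$ and $v$. This gives
$$\mathbb E\big[\|D\|_F^2\|F^{-1}\|_F^2;\mathcal E\big]\le d^2e^{-\eta\Delta T/2}\le d^2e^{-C_0L/2}.\tag{S.3}$$

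**Step 3: the uniform start.** The product $M(X_T)\cdots M(X_1)$ is block triangular, with diagonal blocks $F,D$ and some upper block $H$. Represent $\widetilde P_0$ as the span of an independent standard Gaussian $d\times k$ matrix. Let $Z_1,Z_2$ be its blocks in the basis adapted to $P_0$.

The tangent of the largest principal angle between $\widetilde P_T$ and $P_T$ is
$$\|DZ_2(FZ_1+HZ_2)^{-1}\|\le\|D\|\,\|F^{-1}\|\,\|Z_2\|\,\|(Z_1+F^{-1}HZ_2)^{-1}\|.$$
For every fixed $k\times k$ matrix $W$, $\mathbb P(\|(Z_1+W)^{-1}\|\ge t)\le2.35\sqrt k/t$ [25]. Also $\mathbb E\|Z_2\|^2\le d^2$. Combine these bounds with (S.3) and Markov's inequality. With probability at least $1-\delta/4$, all principal angles between $\widetilde P_T$ and $P_T$ are at most
$$\zeta=Cd^3\delta^{-2}e^{-C_0L/4}.$$

**Step 4: total variation.** Give $SO(d)$ the Riemannian metric induced by the Frobenius norm. Let $g$ be uniform on the ball of radius $r_1=\delta^2e^{-L}/(16T)$ about $I$, independent of everything else.

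If the principal angles between two subspaces are at most $\zeta$, a rotation $g_0$ within distance $d\zeta$ of $I$ carries one to the other. The group has nonnegative curvature and dimension at most $d^2$. When $d\zeta\le r_1$, the Bishop–Gromov inequality [11] gives
$$\mathrm{TV}(gg_0,g)\le1-\frac{\operatorname{vol}B(r_1-d\zeta)}{\operatorname{vol}B(r_1)}\le\frac{d^3\zeta}{r_1}\le CC_0\,\delta\,e^{(9-C_0/4)L}.$$
Fix $C_0$ so that the last expression is at most $\delta/4$, which also ensures $d\zeta\le r_1$. With Step 3,
$$\mathrm{TV}(g\cdot\widetilde P_T,\ g\cdot P_T)\le\delta/2.$$

It remains to remove $g$. For fixed $g$, equivariance shows that $g\cdot\widetilde P_T$ is distributed as the output from a uniform start on the data $gX_t$. These data have law (2) with $A$ replaced by $gAg^T$. Since $\|gAg^T-A\|\le2r_1\|A\|$, the Kullback–Leibler divergences satisfy
$$\mathrm{KL}(X\,\|\,gX)\le r_1\|A\|\operatorname{tr}\Sigma\le r_1e^L,\qquad\mathrm{KL}(P_T\,\|\,g\cdot P_T)\le2r_1k\|A\|/\eta\le2r_1e^L.$$
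Apply Pinsker's inequality, in the first case to all $T$ samples. Both $\mathrm{TV}(\widetilde P_T,g\cdot\widetilde P_T)$ and $\mathrm{TV}(P_T,g\cdot P_T)$ are at most $\delta/4$. The same bounds hold after averaging over $g$.

Hence $\varepsilon_T\le\delta$. Theorem 1(c) extends this to all $n\ge T$. $\square$

### C.2 Proof of Corollary 1

Take $\delta=1/n$, so that $L=O(\log n)$. For large $C_1$, we have $C_0L/(\eta\Delta)\le n$. For large $C_2$, the product $\eta d$ is as small as we wish. Moreover,
$$\eta kL=O(k\log^2n/n)=O(k\log d/d)\to0.$$
So (9) holds for large $d$, and $\varepsilon_n\le1/n$.

All variances in (8) are $O(\eta)$. Hence $\rho=O(\sqrt{\eta d})\le1/2$ and $k\sigma^2\log d\to0$. Apply Theorem 2(c) with $t=1/4$. $\square$

## D Validity of the online bootstrap

We first prove an analogue of Anderson's inequality [2] for the law $\pi$.

**Lemma D.1.** *If $P\sim\pi$ and $Q$ is any fixed rank-$k$ projector, then $\sin^2(P,Q)$ is stochastically at least as large as $\sin^2(P,P_*)$.*

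*Proof.* Let $\varphi$ be smooth and nondecreasing, and put $\Psi(Q)=\mathbb E\varphi(\operatorname{tr}PQ)$. We must show $\Psi(Q)\le\Psi(P_*)$. By continuity in $A$ and $Q$, we may assume that $a_k<a_{k+1}$ and that $P_*Q$ has rank $k$. Then $Q_t=e^{-tA}\cdot Q$ tends to $P_*$ as $t\to\infty$.

At time $t$, write $A=A_{\rm d}+A_{\rm o}$, where $A_{\rm o}=Q_tA(I-Q_t)+(I-Q_t)AQ_t$. Then $\dot Q_t=-A_{\rm o}$. With $\xi(P)=-\operatorname{tr}(A_{\rm o}P)$, and up to a positive constant,
$$\frac{d}{dt}\Psi(Q_t)\propto\int\varphi'(\operatorname{tr}PQ_t)\,e^{-\operatorname{tr}(A_{\rm d}P)/\eta}\;\xi(P)\,e^{\xi(P)/\eta}\,dP.$$
Conjugating $P$ by the reflection $2Q_t-I$ preserves $dP$ and the first two factors, and changes the sign of $\xi$. We may therefore replace $\xi e^{\xi/\eta}$ by $\xi\sinh(\xi/\eta)\ge0$. So $\Psi(Q_t)$ is nondecreasing in $t$. $\square$

### D.1 Proof of Theorem 4

**Independence.** In equilibrium, Theorem 1(b) shows that the stream emitted by copy $0$ is IID from $\nu$ and independent of $P_n^{(0)}$. The other copies are functions of this stream and of their own initial states. Induction on $J$ shows that the outputs are IID from $\pi$.

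**Coverage.** The pilot $Q$ is independent of $P_n^{(0)},\dots,P_n^{(m)}$. Condition on $Q$. By Lemma D.1, we can couple the variables $\sin^2(P_n^{(j)},Q)$, $1\le j\le m$, with variables $E_j$ that are no larger. The $E_j$ can be taken IID with the law of $E_0=\sin^2(P_n^{(0)},P_*)$, and independent of $E_0$.

Then $\widehat q$ is at least the $r$th smallest of $E_1,\dots,E_m$. The common law has no atoms, because $\operatorname{tr}(PP_*)$ is a nonconstant analytic function of $P$. By exchangeability, as in conformal prediction [27], $E_0$ is at most that order statistic with probability $r/(m+1)\ge1-\alpha$.

**Sharpness.** Suppose $\Delta>0$. By sign symmetry, $\mathbb E_\pi P$ is diagonal. Fix $i\le k<j$ and put $\xi=P_{ii}-P_{jj}$. The density of $\pi$ is $\exp((a_j-a_i)\xi/(2\eta))$ times a factor that is invariant under exchanging coordinates $i$ and $j$. Symmetrizing as in Lemma D.1 gives $\mathbb E_\pi\xi>0$.

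Thus $P_*$ is the unique leading rank-$k$ spectral projector of $\mathbb E_\pi P$. By the law of large numbers, $Q\to P_*$ in probability as $\ell\to\infty$. Since $E_0$ has no atoms, the coverage tends to $r/(m+1)$. This proves (a).

**Uniform starts.** The state $P_T^{(0)}$ is independent of $X_{T+1},\dots,X_n$. Replacing it by an independent draw from $\pi$ changes the joint law of all outputs by at most $\varepsilon_T$, because the other copies ignore the first $T$ points.

After this replacement, Theorem 1(b) shows that $P_n^{(0)}\sim\pi$ is independent of the points emitted at times $T+1,\dots,n$, and that these points are IID from $\nu$. Copies $1,\dots,J$ run Algorithm 1, with one fewer copy, on this stream of length $n-T\ge JT$. Induction on $J$ gives the bound $(J+1)\varepsilon_T$. The coverage statement then follows from (a). $\square$
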